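\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\le{\leqslant}
\def\ge{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Prime squares and powers of 2]{The asymptotic formula for four squares of primes and powers of 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By combining a discrete restriction estimate with the quadratic uniformity of the primes, we establish the Hardy--Littlewood asymptotic formula for the number of representations of every large even integer $N$ as a sum of four squares of primes and $k\ge7$ powers of $2$. When $N\equiv4\pmod 8$, the formula holds for every $k\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

Linnik \cite{Lin} proved that two primes and a bounded number of powers of $2$ suffice to represent all large even integers, and Gallagher \cite{G} put the argument into the form in which it is now used. For squares, Hua \cite{H} showed in 1938 that five prime variables suffice for all large integers congruent to $5$ modulo $24$. The equation
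\begin{equation}\label{e0}
N=p_1^2+p_2^2+p_3^2+p_4^2+2^{\nu_1}+\cdots+2^{\nu_k}
\end{equation}
was introduced by Liu, Liu and Zhan \cite{LLZ}, who solved it for all large even $N$ with an unspecified $k$. The values $8330$, $165$ and $151$ were obtained in \cite{LiuLiu}, \cite{LiuLv} and \cite{Li}. Zhao \cite{Z} reached $k=46$, by proving a lower bound of the expected order for the number of solutions when $k=44$ and $N\equiv4\pmod8$. Refinements of his argument led to $k=45$ (Platt and Trudgian \cite{PT}) and $k=31$ (Hathi \cite{Ha}). In this method the minor arcs are bounded by a small constant multiple of the main term, so it gives no asymptotic formula for any fixed $k$.

Very recently, Green and Peluse \cite{GP} gave a proof that every large $n\equiv4\pmod{24}$ is a sum of four squares of primes. They record that a related proof was found by Ding, Li, Liu, Sun and Zhao \cite{DLLSZ}. Since each of $6,8,\ldots,28$ is a sum of three positive powers of $2$, it follows that \eqref{e0} is soluble with $k=3$ for all large even $N$. For odd primes this cannot be improved. Indeed, if $N\equiv2\pmod{24}$ and $k\le2$, then the powers of $2$ must be $2$ and $4$, and two of the primes must equal $3$, so that $N-24$ lies in the thin set of sums of two prime squares.

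The solutions constructed in \cite{GP} are of a special kind. As is noted there, the method yields neither an asymptotic formula nor a lower bound of the right order. In this paper we count all the solutions of \eqref{e0}. Put
\[
r(n)=\sum_{p_1^2+\cdots+p_4^2=n}\ \prod_{j=1}^4\log p_j,
\]
and let $\mathfrak S(n)$ be the associated singular series, defined in \eqref{sing}. The weighted number of solutions of \eqref{e0} and its predicted value are
\[
R_k(N)=\sum_{\boldsymbol\nu}r(n_{\boldsymbol\nu}),\qquad
M_k(N)=\frac{\pi^2}{16}\sum_{\boldsymbol\nu}\mathfrak S(n_{\boldsymbol\nu})\,n_{\boldsymbol\nu},
\]
where $n_{\boldsymbol\nu}=N-2^{\nu_1}-\cdots-2^{\nu_k}$, and the sums run over $\nu_1,\ldots,\nu_k\ge1$ with $n_{\boldsymbol\nu}>0$. The congruence $n_{\boldsymbol\nu}\equiv4\pmod8$ may force one or two exponents to be small. The number that remain free is
\[
\kappa=\kappa(N,k)=\begin{cases}k&\text{if }N\equiv4\pmod8,\\ k-1&\text{if }N\equiv0,6\pmod8,\\ k-2&\text{if }N\equiv2\pmod8.\end{cases}
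\]

\begin{thm}\label{thm}
Let $k$ be fixed, and let $N$ be a sufficiently large even integer with $\kappa\ge5$. Then $M_k(N)\gg N(\log N)^\kappa$, and
\[
R_k(N)=M_k(N)\Big(1+O\big((\log N)^{2-\kappa/2}\big)\Big).
\]
In particular, $R_k(N)\sim M_k(N)$ for all even $N$ if $k\ge7$, and for all $N\equiv4\pmod8$ if $k\ge5$.
\end{thm}

Thus the numbers $46$ and $44$ in \cite{Z} become $7$ and $5$, and the lower bound becomes an asymptotic formula. We deduce Theorem \ref{thm} from a mean square estimate in which the power of the logarithm is independent of $k$. Let $\Xi(N,k)$ be the set of positive integers of the form $n_{\boldsymbol\nu}$.

\begin{thm}\label{thm2}
For every fixed $k\ge1$, one has
\[
\sum_{n\in\Xi(N,k)}\Big|r(n)-\frac{\pi^2}{16}\mathfrak S(n)n\Big|^2\ll N^2(\log N)^4.
\]
\end{thm}

The case $\kappa=4$ is at the limit of the method. There we obtain the formula with boundedly many exceptions in each dyadic interval.

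\begin{thm}\label{thm3}
Let $\varepsilon>0$ and $X\ge2$. The number of even $N\in(X/2,X]$ with $\kappa(N,k)=4$ and $|R_k(N)-M_k(N)|>\varepsilon M_k(N)$ is bounded in terms of $\varepsilon$ and $k$ alone.
\end{thm}

One expects that $r(n)\sim\frac{\pi^2}{16}\mathfrak S(n)n$ for $n\equiv4\pmod{24}$, without any powers of $2$. We do not prove this, and we obtain no asymptotic formula when $\kappa\le3$.

The proofs use the circle method. Let $T(\alpha)$ be the exponential sum \eqref{defT} over prime squares, and let $K(\alpha)$ be a trigonometric polynomial of mean square $1$ whose frequencies are sums of $k$ powers of $2$. By Rieger's work \cite{R}, $\int_0^1|T|^4\ll N\log^2N$. We show that, on the minor arcs, inserting the factor $|K|^2$ changes this bound only by a constant. Since $K$ is large only on sets of small measure, the task is to show that $|T|^4$ cannot concentrate on such sets. For this we take a product $Q$ of $s$ odd primes and consider the values $T(\alpha+a/Q)$ together. The squares fill only a proportion $2^{-s}$ of the reduced classes modulo $Q$, and a restriction estimate turns this into a gain of $3^{-s}$. What is left is to count the solutions of $x_1^2-x_2^2=x_3^2-x_4^2\equiv0\pmod Q$, where the diagonal costs only $2^s$. For small $Q$ the other solutions are covered by Rieger's bound. For large $Q$ we subtract a model for the primes and use the Gowers $U^3$-norm. The idea that the many factorisations of $Q$ bring in this norm is taken from \cite{GP}, where it is applied to $x^2+y^2$; a similar modulus occurs in the work of Sun \cite{Sun}. Here $Q$ is only an auxiliary parameter, and imposes no condition on the solutions of \eqref{e0}.

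\section{Preliminary results}

Throughout, $k$ is fixed, $X$ is large, and
\[
P=X^{1/2},\qquad L=\log X,\qquad \ell=\log L,\qquad\sigma=1/\ell.
\]
The letter $A$ denotes an arbitrarily large fixed number. Implied constants may depend on $k$ and $A$, and need not be effective. We write $e(x)=e^{2\pi ix}$, $\tau$ for the divisor function, and $|S|$ for the measure of a measurable set $S\subseteq\R/\Z$. For fixed $C>0$ we have
\begin{equation}\label{rankin}
\prod_{p\mid n}(1+Cp^{\sigma-1})\ll L\qquad(1\le n\le X^2).
\end{equation}
Indeed, the primes $p\le L$ contribute $O(\log\ell)$ to $\sum_{p\mid n}p^{\sigma-1}$, and each of the $O(L)$ others contributes $O(1/L)$.

Let
\begin{equation}\label{defT}
T(\alpha)=\sum_{p\le P}(\log p)e(p^2\alpha),
\end{equation}
so that $r(n)=\int_0^1T(\alpha)^4e(-n\alpha)\,d\alpha$ for $n\le X$. Denote by $\mathfrak M(U)\subseteq\R/\Z$ the union of the arcs $|q\alpha-a|\le U/X$ with $1\le a\le q\le U$ and $(a,q)=1$. We set
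\[
U_0=\exp(L^{1/3}),\qquad\mathfrak M=\mathfrak M(U_0),\qquad\mathfrak m=(\R/\Z)\setminus\mathfrak M.
\]
Define
\[
C^*(q,a)=\sum_{\substack{m=1\\(m,q)=1}}^qe\Big(\frac{am^2}q\Big),\qquad
\mathcal A(n,q)=\sum_{\substack{a=1\\(a,q)=1}}^q\frac{C^*(q,a)^4}{\phi(q)^4}e\Big(-\frac{an}q\Big),
\]
and
\begin{equation}\label{sing}
\mathfrak S(n)=\sum_{q=1}^\infty\mathcal A(n,q).
\end{equation}
The following facts are standard (see \cite{H,LLZ}). The function $\mathcal A(n,q)$ is multiplicative in $q$. It vanishes at $p^j$ when $p>2$, $j\ge2$ and when $p=2$, $j\ge4$, and $\mathcal A(n,p)\ll(n,p)p^{-2}$. One has $\mathfrak S(n)\gg1$ if $n\equiv4\pmod{24}$, and $\mathfrak S(n)=0$ otherwise.

We need the major arc formula with an arbitrary power of $L$ in the error term, so we include a proof.

\begin{lemma}\label{major}
For $1\le n\le X$, we have
\[
\int_{\mathfrak M}T(\alpha)^4e(-n\alpha)\,d\alpha=\frac{\pi^2}{16}\mathfrak S(n)n+O(XL^{-A}).
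\]
\end{lemma}

\begin{proof}
Put $v_\beta(\lambda)=\int_0^Py^{\beta-1}e(\lambda y^2)\,dy$, so that $v_\beta(\lambda)\ll P(1+X|\lambda|)^{-\beta/2}$ for $2/3\le\beta\le1$. By the prime number theorem for progressions and Page's theorem \cite[Chapters 14 and 20]{D}, together with partial summation, on $\mathfrak M$ we have
\[
T\Big(\frac aq+\lambda\Big)=\frac{C^*(q,a)}{\phi(q)}v_1(\lambda)-1_{q_0\mid q}\frac{C_0(q,a)}{\phi(q)}v_{\beta_0}(\lambda)+O\big(Pe^{-c_0\sqrt L}\big)
\]
for some $c_0>0$. The second term occurs only if there is an exceptional real primitive character $\chi_0$, of conductor $q_0\le U_0$, whose $L$-function has a real zero $\beta_0$ with $1-\beta_0\ll L^{-1/2}$. The sum $C_0(q,a)$ is $C^*(q,a)$ with the factor $\chi_0(m)$ inserted. Both sums are $O(\tau(q)q^{1/2})$, as one sees on expanding $e(am^2/q)$ in Dirichlet characters.

Since $|\mathfrak M|\ll U_0^2/X$, the error term contributes $O(XL^{-A})$ to the integral. The terms involving $\chi_0$ contribute
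\[
\ll X\sum_{q\le U_0,\ q_0\mid q}\frac{\tau(q)^4q^2}{\phi(q)^3}\ll XL^{O(1)}q_0^{-1/2}\ll XL^{-A},
\]
because $q_0$ exceeds any fixed power of $L$, by Siegel's theorem. Finally,
\[
\int_{|\lambda|\le U_0/(qX)}v_1(\lambda)^4e(-n\lambda)\,d\lambda=\frac{\pi^2}{16}n+O\Big(\frac{qX}{U_0}\Big).
\]
Hence the remaining term differs from $\frac{\pi^2}{16}\mathfrak S(n)n$ by
\[
\ll X\sum_{q=1}^\infty|\mathcal A(n,q)|\min\Big(1,\frac q{U_0}\Big)\le XU_0^{-\sigma}\sum_{q=1}^\infty q^\sigma|\mathcal A(n,q)|\ll XLU_0^{-\sigma},
\]
by \eqref{rankin}. This is $O(XL^{-A})$.
\end{proof}

We quote two results on primes.

\begin{lemma}[Rieger {\cite[Satz 3]{R}}]\label{rieger}
The equation $p_1^2+p_2^2=p_3^2+p_4^2$ has $O(XL^{-3})$ solutions in primes $p_j\le P$ with $\{p_1,p_2\}\ne\{p_3,p_4\}$.
\end{lemma}

For a real function $g$ on the integers in $[1,P]$, extended by zero, let
\[
\|g\|_{U^3}^8=P^{-4}\sum_{x\in\Z,\ \mathbf h\in\Z^3}\ \prod_{\boldsymbol\omega\in\{0,1\}^3}g(x+\boldsymbol\omega\cdot\mathbf h).
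\]
The next lemma is the $U^3$ case of Matthiesen, Ter\"av\"ainen and Wang \cite[Proposition 4.6]{MTW}, which extends a theorem of Leng \cite{Leng}.

\begin{lemma}\label{gowers}
There is an absolute constant $c\in(0,1)$ with the following property. Suppose that
\[
\exp\big((\log\log P)^{1/c}\big)\le w\le\exp\big((\log P)^{1/10}\big),
\]
and let $W=\prod_{p\le w}p$. Then there exist $\beta\in(0,1]$ and $\chi$, which is either zero or a real character of modulus at most $w$, such that
\[
\widetilde\Lambda(x)=\frac W{\phi(W)}1_{(x,W)=1}\big(1-\chi(x)x^{\beta-1}\big)
\]
satisfies $\|\Lambda-\widetilde\Lambda\|_{U^3}\ll\exp(-(\log w)^c)$.
\end{lemma}

From now on, $B=4/c$ and $w=\exp(\ell^B)$. For $1\le x\le P$, put
\[
f(x)=L^{-1}\big(1_{x\text{ prime},\,x>w}\log x-\widetilde\Lambda(x)\big),
\]
and put $f(x)=0$ for other $x$. Then $|f|\le1$, and $f$ is supported on integers coprime to $W$. We have altered $\Lambda$ at only $O(P^{1/2})$ integers, so
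\begin{equation}\label{fsmall}
\|f\|_{U^3}\ll\exp(-\ell^4).
\end{equation}
On writing $F(\alpha)=\sum_xf(x)e(x^2\alpha)$ and $\widetilde T(\alpha)=\sum_{x\le P}\widetilde\Lambda(x)e(x^2\alpha)$, we have
\begin{equation}\label{split}
T(\alpha)=\widetilde T(\alpha)+LF(\alpha)+O(w).
\end{equation}

We turn to the powers of $2$. Let $\mathcal H$ be the set of integers $h\le X$ of the form $2^{\nu_1}+\cdots+2^{\nu_k}$ with $\nu_i\ge1$. The letter $K$ always denotes a polynomial
\begin{equation}\label{defK}
K(\alpha)=\sum_{h\in\mathcal H}c_he(h\alpha)\qquad\text{with}\qquad\sum_{h\in\mathcal H}|c_h|^2\le1,
\end{equation}
and all estimates are uniform in the complex coefficients $c_h$. Note that $\sum|c_h|\le(2L)^{k/2}$. We use a weak form of an inequality of Bonami \cite{Bo}.

\begin{lemma}\label{lacunary}
An integer has at most $t^{2t}$ ordered representations as a sum of $t$ powers of $2$. For every integer $j\ge1$, one has
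\[
\int_0^1|K(\alpha)|^{2j}\,d\alpha\le(kj)^{2kj}.
\]
In particular, $S_j=\{\alpha:|K(\alpha)|>3(kj)^k\}$ satisfies $|S_j|\le e^{-2j}$.
\end{lemma}

\begin{proof}
Starting from a representation of $m$, we reach its binary expansion by merging two equal powers at most $t-1$ times. Thus $m$ has at most $t$ nonzero digits, and each exponent lies between $0$ and $t-1$ places below one of them. This leaves at most $t^2$ choices for each exponent. It follows that $h_1+\cdots+h_j=m$ has at most $(kj)^{2kj}$ solutions with $h_i\in\mathcal H$. Parseval's identity and Cauchy's inequality now give the moment bound.
\end{proof}

\section{An application of a restriction estimate}

In this section we bound the integrals of $|T|^4$ and $|F|^4$ over arbitrary sets of small measure. The first lemma is proved by the Stein--Tomas argument over a finite field (compare \cite{MT}), followed by the usual tensor product argument.

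\begin{lemma}\label{local}
Let $Q$ be a product of $s\ge0$ distinct odd primes. Let $\Phi(a)$ be a linear combination of the functions $e(ax^2/Q)$ with $(x,Q)=1$. Then, with an absolute implied constant,
\[
\sum_{a\bmod Q}|\Phi(a)|^4\ll3^{-s}\Big(\sum_{a\bmod Q}|\Phi(a)|^2\Big)^2.
\]
\end{lemma}

\begin{proof}
Let $\gamma(Q)$ be the least constant such that $\sum|\Phi|^4\le\gamma(Q)(\sum|\Phi|^2)^2$ for all these $\Phi$. First take $Q=p$, and give $\Z/p\Z$ the counting measure. The orthogonal projection $\Pi$ onto the space of admissible $\Phi$ is convolution with $C^*(p,a)/(2p)$. This kernel equals $\frac12-\frac1{2p}$ at $a=0$, and has modulus at most $(\sqrt p+1)/(2p)$ elsewhere. Hence
\[
\|\Pi-\tfrac12I\|_{1\to\infty}\le p^{-1/2},\qquad\|\Pi-\tfrac12I\|_{2\to2}=\tfrac12.
\]
The Riesz--Thorin theorem gives $\|\Pi-\frac12I\|_{4/3\to4}\le p^{-1/4}$. As $\Pi=\Pi\Pi^*$ and $\|I\|_{4/3\to4}=1$, we obtain
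\[
\gamma(p)=\|\Pi\|_{2\to4}^4=\|\Pi\|_{4/3\to4}^2\le\big(\tfrac12+p^{-1/4}\big)^2.
\]
In particular, $\gamma(p)\le1/3$ for all but finitely many $p$.

If $Q=Q_1Q_2$, write $a\equiv a_1Q_2+a_2Q_1\pmod Q$. Then $\Phi$ is admissible modulo $Q_i$ as a function of $a_i$. By Minkowski's inequality,
\begin{align*}
\sum_{a_1,a_2}|\Phi|^4&\le\gamma(Q_1)\sum_{a_2}\Big(\sum_{a_1}|\Phi|^2\Big)^2
\le\gamma(Q_1)\Big(\sum_{a_1}\Big(\sum_{a_2}|\Phi|^4\Big)^{1/2}\Big)^2\\
&\le\gamma(Q_1)\gamma(Q_2)\Big(\sum_{a_1,a_2}|\Phi|^2\Big)^2.
\end{align*}
Therefore $\gamma(Q)\le\prod_{p\mid Q}\gamma(p)\ll3^{-s}$.
\end{proof}

\begin{lemma}\label{smallset}
Let $Q$ be as in Lemma \ref{local}, and let $g$ be a real function supported on the integers in $[1,P]$ coprime to $Q$. Put
\[
\rho(n)=\sum_{x^2-y^2=n}g(x)g(y).
\]
If $|S|\le Q^{-2}$, then
\[
\int_S\Big|\sum_xg(x)e(x^2\alpha)\Big|^4d\alpha\ll3^{-s}\Big(\rho(0)^2+Q\sum_{n\ne0,\ Q\mid n}\rho(n)^2\Big).
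\]
\end{lemma}

\begin{proof}
Denote the exponential sum by $V(\alpha)$. The set $S'=S+Q^{-1}\Z$ contains $S$, is invariant under translation by $1/Q$, and has measure at most $1/Q$. Applying Lemma \ref{local} to $\Phi(a)=V(\alpha+a/Q)$, we find that
\begin{align*}
\int_S|V(\alpha)|^4d\alpha&\le\frac1Q\int_{S'}\sum_{a\bmod Q}|V(\alpha+a/Q)|^4d\alpha\\
&\ll\frac{3^{-s}}Q\int_{S'}\Big(\sum_{a\bmod Q}|V(\alpha+a/Q)|^2\Big)^2d\alpha\\
&=3^{-s}Q\int_{S'}\Big|\rho(0)+\sum_{n\ne0,\ Q\mid n}\rho(n)e(n\alpha)\Big|^2d\alpha.
\end{align*}
We use $|S'|\le1/Q$ for the term $\rho(0)$, and Parseval's identity on the whole circle for the rest.
\end{proof}

The first application saves little, but it loses no logarithm.

\begin{lemma}\label{tailT}
Let $j\ge0$ be real, and suppose that $|S|\le e^{-2j}$. Then
\[
\int_S|T(\alpha)|^4d\alpha\ll XL^2\big(e^{-\sqrt j}+e^{-\sqrt\ell}\big).
\]
\end{lemma}

\begin{proof}
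Put $m=\min(j,\ell)$. Let $Q$ be the product of the first $s$ odd primes, where $s\ge0$ is maximal subject to $Q\le e^m$. Then $Q\le L$ and $|S|\le Q^{-2}$, while $s+1\gg m/\log(m+2)$ by Chebyshev's estimates. We apply Lemma \ref{smallset} with $g(p)=\log p$ for primes $p\le P$ not dividing $Q$, and $g=0$ elsewhere. The omitted primes change $T(\alpha)$ by $O(\ell)$, which is harmless. We have $\rho(0)\ll PL$.

The sum over $n$ is at most $L^4$ times the number of solutions of
\[
p_1^2-p_2^2=p_3^2-p_4^2\equiv0\pmod Q,\qquad p_1\ne p_2,
\]
in primes $p_i\le P$ not dividing $Q$. By Lemma \ref{rieger}, all but $O(XL^{-3})$ of these have $p_1=p_3$ and $p_2=p_4$. Given $p_1$, the prime $p_2$ lies in one of $2^s$ reduced classes modulo $Q$. By the Brun--Titchmarsh inequality, there are thus $O(2^sXL^{-2}/\phi(Q))$ diagonal solutions. Since $Q/\phi(Q)\le s+1$, we get
\[
Q\sum_{n\ne0,\ Q\mid n}\rho(n)^2\ll(s+1)2^sXL^2+QXL\ll(s+1)2^sXL^2.
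\]
The lemma follows, because $(s+1)(2/3)^s\ll e^{-\sqrt m}$.
\end{proof}

The second application saves any power of $L$. The treatment of $\Sigma_1$ below follows \cite[Section 2]{GP}.

\begin{lemma}\label{tailF}
If $|S|\le\exp(-2\ell^3)$, then $\int_S|F(\alpha)|^4d\alpha\ll XL^{-A}$.
\end{lemma}

\begin{proof}
Let $Q$ be the product of the first $s=\lfloor\ell^2\rfloor$ odd primes. Then $Q\le\exp(\ell^3)$ and $2Q\mid W$, so Lemma \ref{smallset} applies with $g=f$. Clearly $\rho(0)\le P$.

Suppose that $f(x)f(y)\ne0$ and $Q\mid x^2-y^2$. Then $x$ and $y$ are odd, and each prime factor of $Q$ divides exactly one of $x-y$ and $x+y$. Hence there are a unique factorisation $Q=dd'$ and unique integers $u,v$ with $x-y=2du$ and $x+y=2d'v$. In particular, $x^2-y^2=4Quv$. For $d\mid Q$ and $d'=Q/d$, define
\[
b_d(u,v)=f(d'v+du)f(d'v-du),\qquad b(u,v)=\sum_{d\mid Q}b_d(u,v).
\]
The function $b_d$ is supported in the box $|u|\le P/d$, $1\le v\le P/d'$. We have shown that $\rho(4Qm)=\sum_{uv=m}b(u,v)$, and that $\rho$ vanishes at the other multiples of $Q$. In what follows, $u\ne0$ and $v\ge1$. Two applications of Cauchy's inequality give
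\begin{equation}\label{sigmas}
\sum_{n\ne0,\ Q\mid n}\rho(n)^2\le\sum_{u,v}\tau(|u|)\tau(v)b(u,v)^2\le(\Sigma_1\Sigma_2)^{1/2},
\end{equation}
where
\[
\Sigma_1=\sum_{u,v}b(u,v)^2,\qquad\Sigma_2=\sum_{u,v}\tau(|u|)^2\tau(v)^2b(u,v)^2.
\]
From $b^2\le2^s\sum_db_d^2$ and $|b_d|\le1$ we obtain $\Sigma_2\ll4^sXL^6/Q$.

Now expand $\Sigma_1$ as a sum over pairs of divisors $d_1,d_2$ of $Q$. The pairs with $d_1=d_2$ contribute $O(2^sX/Q)$. A pair with $d_1\ne d_2$ contributes
\begin{equation}\label{offdiag}
\sum_{0<|u|\le P}\ \sum_{1\le v\le P}\ \prod_{i=1}^4f(\psi_i(u,v)),
\end{equation}
where the $\psi_i$ are the linear forms $d_1'v\pm d_1u$ and $d_2'v\pm d_2u$. These are pairwise independent, as the four ratios $\pm d_1^2/Q$, $\pm d_2^2/Q$ are distinct. Choose a prime $M\in(4QP,8QP]$ and regard $f$ as a function on $\Z/M\Z$. This does not change \eqref{offdiag}, since $|\psi_i(u,v)|<M/2$. The forms remain pairwise independent modulo $M$, since their determinants have modulus at most $2Q^2<M$.

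The indicator function of the range of $(u,v)$ is a linear combination of additive characters of $(\Z/M\Z)^2$, the moduli of the coefficients having sum $O(L^2)$. Each character is a function of $\psi_1$ times a function of $\psi_2$, both of modulus $1$. For any $g_1,g_2,g_3$ bounded by $1$, the generalised von Neumann inequality (three applications of Cauchy's inequality) states that
\[
\Big|\sum_{u,v\bmod M}g_1(\psi_1)g_2(\psi_2)g_3(\psi_3)f(\psi_4)\Big|\le M^2\|f\|_{U^3(\Z/M\Z)}.
\]
Here $\|f\|_{U^3(\Z/M\Z)}=(P/M)^{1/2}\|f\|_{U^3}$. By \eqref{fsmall}, the sum \eqref{offdiag} is therefore $O(Q^2XL^2\exp(-\ell^4))$. There are at most $4^s$ pairs $d_1,d_2$, and so $\Sigma_1\ll2^sX/Q$.

Inserting these bounds into \eqref{sigmas} and Lemma \ref{smallset}, we arrive at
\[
\int_S|F(\alpha)|^4d\alpha\ll(\sqrt8/3)^sXL^3\ll XL^{-A}.\qedhere
\]
\end{proof}

\section{The minor arcs}

Let $K$ be as in \eqref{defK}, let $S_j$ be as in Lemma \ref{lacunary}, and put
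\[
D=w^{\ell^2}=\exp(\ell^{B+2}),\qquad J=\lceil\ell^{B+3}\rceil.
\]
We deal with the model sum $\widetilde T$ by a pruning argument of the type introduced by Br\"udern \cite{Br}.

\begin{lemma}\label{model}
One has $\int_{\mathfrak m\cap S_J}|\widetilde T(\alpha)|^4d\alpha\ll XL^{-A}$.
\end{lemma}

\begin{proof}
Insert $1_{(x,W)=1}=\sum_{d\mid(x,W)}\mu(d)$, and write $\widetilde T=T_1+T_2$, where $T_1$ comes from $d\le D$ and $T_2$ from $d>D$. With $\theta=1/\log w$, we have
\[
\sum_{d\mid(x,W),\ d>D}1\le D^{-\theta}\prod_{p\mid(x,W)}(1+p^\theta)\le e^{-\ell^2}\tau(x)^2.
\]
Thus the coefficients of $T_2$ are $O(Le^{-\ell^2}\tau(x)^2)$. An integer $n$ has at most $\tau(n)$ representations as $x^2+y^2$ with $x,y\ge1$. So, by Parseval's identity and Cauchy's inequality,
\begin{align*}
\int_0^1|T_2(\alpha)|^4d\alpha&\ll L^4e^{-4\ell^2}\sum_{x,y\le P}\tau(x^2+y^2)\tau(x)^4\tau(y)^4\\
&\ll L^4e^{-4\ell^2}\Big(\sum_{n\le2X}\tau(n)^3\Big)^{1/2}\sum_{x\le P}\tau(x)^8\ll XL^{-A}.
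\end{align*}

We turn to $T_1$. Given $\alpha\in\mathfrak m$, choose coprime $a,q$ with $1\le q\le P$ and $|q\alpha-a|\le1/P$, and put $\Delta=\max(q,X|q\alpha-a|)$. Then $U_0<\Delta\le P$ and $\alpha\in\mathfrak M(\Delta)$. Uniformly for $y\le P$ and $\xi\in\R$, we have
\begin{equation}\label{weyl}
\Big|\sum_{x\le y}e(\alpha x^2+\xi x)\Big|^2\ll\frac{XL}\Delta.
\end{equation}
Indeed, Weyl differencing and \cite[Lemma 2.2]{V} bound the left side by $O(L(X/q+P+q))$, which suffices if $\Delta=q$. Otherwise, choose coprime $a',q'$ with $1\le q'\le2X/\Delta$ and $|q'\alpha-a'|\le\Delta/(2X)$. Then $1\le|a'q-aq'|\le\frac12+q'\Delta/X$, so $q'\asymp X/\Delta$, and the same bound with $q'$ in place of $q$ gives \eqref{weyl}.

We expand $1_{d\mid x}$ and $\chi(x)$ in additive characters, and remove $x^{\beta-1}$ by partial summation. Then \eqref{weyl} gives
\[
T_1(\alpha)\ll LDw(XL/\Delta)^{1/2}\ll D^2(X/\Delta)^{1/2}.
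\]
A dyadic dissection in $\Delta$ yields
\begin{equation}\label{dyadic}
\int_{\mathfrak m\cap S_J}|T_1(\alpha)|^4d\alpha\ll D^8X^2L\sup_{U_0\le U\le2P}U^{-2}|S_J\cap\mathfrak M(U)|.
\end{equation}

The indicator function of $S_J$ is majorised by
\[
\Psi(\alpha)=\Big(\frac{|K(\alpha)|}{3(kJ)^k}\Big)^{2J}=\sum_{|h|\le JX}\widehat\Psi(h)e(h\alpha).
\]
Here $\widehat\Psi(0)\le e^{-2J}$ by Lemma \ref{lacunary}, and $\sum_h|\widehat\Psi(h)|\le(2L)^{kJ}$. Hence
\begin{align*}
|S_J\cap\mathfrak M(U)|&\le\sum_{q\le U}\int_{|\lambda|\le U/(qX)}\sum_{a=1}^q\Psi\Big(\frac aq+\lambda\Big)d\lambda\\
&\le\frac{2U}X\sum_h|\widehat\Psi(h)|\sum_{q\le U,\ q\mid h}1.
\end{align*}
For $h\ne0$, the innermost sum is at most $\sum_{q\mid h}(U/q)^{1-\sigma}\ll LU^{1-\sigma}$, by \eqref{rankin}. Since $U_0^\sigma=\exp(L^{1/3}/\ell)$ and $J=\ell^{O(1)}$, we obtain for $U\ge U_0$ that
\[
U^{-2}|S_J\cap\mathfrak M(U)|\ll X^{-1}\big(e^{-2J}+(2L)^{kJ+1}U_0^{-\sigma}\big)\ll X^{-1}e^{-2J}.
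\]
The right side of \eqref{dyadic} is therefore $O(XLD^8e^{-2J})$, which is $O(XL^{-A})$.
\end{proof}

\begin{lemma}\label{key}
For every $K$ as in \eqref{defK}, one has
\[
\int_{\mathfrak m}|T(\alpha)|^4\big(1+|K(\alpha)|^2\big)\,d\alpha\ll XL^2.
\]
\end{lemma}

\begin{proof}
Put $S_0=\R/\Z$. On $S_j\setminus S_{j+1}$ we have $1+|K|^2\ll(j+1)^{2k}$. By Lemmas \ref{lacunary} and \ref{tailT}, the complement of $S_J$ contributes
\[
\ll XL^2\sum_{0\le j<J}(j+1)^{2k}\big(e^{-\sqrt j}+e^{-\sqrt\ell}\big)\ll XL^2,
\]
since $J$ is bounded by a fixed power of $\ell$. On $\mathfrak m\cap S_J$ we use the trivial bound $|K|^2\le(2L)^k$. As $|S_J|\le\exp(-2\ell^3)$, it follows from \eqref{split} and Lemmas \ref{tailF} and \ref{model} that
\[
\int_{\mathfrak m\cap S_J}|T(\alpha)|^4d\alpha\ll XL^{-k}.
\]
This completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm}--\ref{thm3}}

Write $E(n)=r(n)-\frac{\pi^2}{16}\mathfrak S(n)n$. By Lemma \ref{major}, for $1\le n\le X$ we have
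\begin{equation}\label{En}
E(n)=\int_{\mathfrak m}T(\alpha)^4e(-n\alpha)\,d\alpha+O(XL^{-k}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $X=N$. Let $K$ be as in \eqref{defK}, with coefficients supported on $h<N$. By \eqref{En} and Lemma \ref{key},
\[
\sum_hc_hE(N-h)=\int_{\mathfrak m}T(\alpha)^4K(\alpha)e(-N\alpha)\,d\alpha+O(N)\ll NL^2.
\]
The theorem follows on taking the supremum over the coefficients $c_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Again take $X=N$, and assume for the moment only that $\kappa\ge2$. Fix $k-\kappa$ of the powers of $2$, namely none, $\{2\}$, $\{4\}$ or $\{2,4\}$ according as $N\equiv4,6,0$ or $2\pmod8$. Let the other $\kappa$ powers lie in $[8,N/(2k)]$. Then $n_{\boldsymbol\nu}\ge N/2$ and $n_{\boldsymbol\nu}\equiv4\pmod8$. By prescribing the parities of the last two exponents, we can also ensure that $n_{\boldsymbol\nu}\equiv1\pmod3$, so that $\mathfrak S(n_{\boldsymbol\nu})\gg1$. All terms of $M_k(N)$ are nonnegative, and hence
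\begin{equation}\label{lower}
M_k(N)\gg NL^\kappa.
\end{equation}

If $n\not\equiv4\pmod8$, then $\mathfrak S(n)=0$, and every representation counted by $r(n)$ involves the prime $2$. Thus
\begin{equation}\label{wrong}
E(n)\ll N^{2/3}\qquad(1\le n\le N,\ n\not\equiv4\ (\mathrm{mod}\ 8)).
\end{equation}
If $n_{\boldsymbol\nu}\equiv4\pmod8$, then at least $k-\kappa$ of the exponents belong to $\{1,2\}$, so there are $O(L^\kappa)$ such tuples $\boldsymbol\nu$. By Lemma \ref{lacunary}, each $n\in\Xi(N,k)$ arises from $O(1)$ tuples. Cauchy's inequality and Theorem \ref{thm2} now give
\[
R_k(N)-M_k(N)=\sum_{\boldsymbol\nu}E(n_{\boldsymbol\nu})\ll NL^{2+\kappa/2}.
\]
Together with \eqref{lower}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We may suppose that $X$ is large in terms of $\varepsilon$ and $k$, and that $N\equiv N_0\pmod8$ for a fixed even $N_0$ with $\kappa(N_0,k)=4$. Let $G(\alpha)=\sum_{\boldsymbol\nu}e(h_{\boldsymbol\nu}\alpha)$, where $h_{\boldsymbol\nu}=2^{\nu_1}+\cdots+2^{\nu_k}$, and the sum is restricted by
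\[
h_{\boldsymbol\nu}\le X/2,\qquad h_{\boldsymbol\nu}\equiv N_0-4\pmod8.
\]
There are $O(L^4)$ terms, and each frequency occurs $O(1)$ times. So $G=CL^2K$ for a constant $C=C(k)$ and a polynomial $K$ as in \eqref{defK}.

Only $O(L^3)$ tuples satisfy the congruence and have $X/2<h_{\boldsymbol\nu}<N$, since their largest exponent takes $O(1)$ values. By Theorem \ref{thm2} and Cauchy's inequality, they contribute $O(XL^{7/2})$ to $\sum E(n_{\boldsymbol\nu})$. Using also \eqref{En} and \eqref{wrong}, we get
\[
R_k(N)-M_k(N)=CL^2\int_{\mathfrak m}T(\alpha)^4K(\alpha)e(-N\alpha)\,d\alpha+O(XL^{7/2}).
\]
By \eqref{lower}, the integral has modulus $\gg\varepsilon XL^2$ for every exceptional $N$.

Suppose that there are $Z\ge1$ exceptional $N$. Following Wooley \cite{W}, we form the sum $H(\alpha)=\sum_N\eta_Ne(-N\alpha)$ over them. For suitable $\eta_N$ of modulus $1$, we have
\[
\varepsilon ZXL^2\ll\int_{\mathfrak m}|T(\alpha)|^4|K(\alpha)H(\alpha)|\,d\alpha.
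\]
By Parseval's identity, the set $S$ on which $|H|>Z^{3/4}$ has measure at most $Z^{-1/2}$. Its complement contributes $O(Z^{3/4}XL^2)$, by Lemma \ref{key}. The contribution of $S$ is at most
\[
Z\Big(\int_{\mathfrak m}|T(\alpha)|^4|K(\alpha)|^2d\alpha\Big)^{1/2}\Big(\int_S|T(\alpha)|^4d\alpha\Big)^{1/2}.
\]
We estimate this by Lemma \ref{key}, and by Lemma \ref{tailT} with $j=\frac14\log Z$. It follows that
\[
\varepsilon\ll Z^{-1/4}+\exp\big(-\tfrac14\sqrt{\log Z}\big)+\exp\big(-\tfrac12\sqrt\ell\big).
\]
Since $X$ is large, the last term may be discarded. Hence $Z$ is bounded in terms of $\varepsilon$ and $k$.
\end{proof}

\end{document}
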